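\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Clifford inequality for non-free curves on Fano varieties}
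\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex Fano variety and let $B$ be a curve of genus $g$. Lehmann, Riedl, and Tanimoto classified the components of $\mathrm{Mor}(B,X)$ which consist of non-free maps of large degree, with constants that grow at least quadratically in $g$. We prove a stronger classification with constants linear in $g$, which is the optimal order. It follows from a sharp structure theorem that holds in every degree and for every family of non-free maps, whether or not it is a component. The main tool is an extension of Clifford's theorem from linear series to families of sections of an arbitrary fibration, proved using the symplectic form on the cotangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth complex Fano variety of dimension $n$ and $B$ is a smooth projective curve of genus $g$. A map $s: B \to X$ is \emph{free} when $s^{*}T_{X}$ is globally generated and has vanishing $H^{1}$. Its \emph{degree} is $d = \deg s^{*}T_{X}$. Every component of $\Mor(B,X)$ of degree $d$ has dimension at least $d + n(1-g)$, and at a free map the scheme is smooth of this dimension. We are interested in the maps which are not free.

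The main theorem of \cite{LRT24} describes the components consisting of non-free maps once the degree exceeds a constant $\xi(n,g)$. In the dominant case it shows that, up to a codimension $\Gamma(n,g)$, such a component is a space of sections of a fibration with adjoint rigid fibers. The proof follows \cite{LRT26} and rests on a Grauert--M\"ulich theorem whose error term has order $g^{2}n^{3}$, so both constants are at least this large. More recently, \cite[Theorem 6.11]{JLR26} obtained a threshold for freeness on Fano varieties without accumulating subvarieties. It is again quadratic in $g$.

In this paper we replace the Grauert--M\"ulich theorem by an inequality with no error term. This gives the correct order of growth of $\xi$ and $\Gamma$, and it yields a statement with no hypothesis on the degree.

\subsection{Fujita invariants}

According to Geometric Manin's Conjecture, the failure of freeness is governed by the following invariant.

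\begin{definition}
Let $L$ be a big and nef divisor on a smooth projective variety $F$. We set
\[
a(F,L) = \min \{ t \geq 0 \mid K_{F} + tL \textrm{ is pseudo-effective} \}.
\]
A point has invariant $0$, and for singular $F$ we pass to a resolution. When $f: F \to X$ is generically finite onto its image we write $a(F) = a(F,-f^{*}K_{X})$, so that $a(X) = 1$. We call $F$ \emph{adjoint rigid} if $K_{F} - a(F)f^{*}K_{X}$ has Iitaka dimension $0$ on a resolution. Finally, letting $f$ range over all such maps, we define
\[
\sigma(X) = \sup \left\{ \frac{n - \dim F}{1 - a(F)} \ \middle| \ a(F) < 1 \right\}.
\]
\end{definition}

By \cite{DiCerbo17} and \cite[Theorem 1.3]{HL20} there is an $\epsilon(n) > 0$ such that no big and nef Cartier divisor on a smooth variety of dimension $\leq n$ has Fujita invariant in $(1-\epsilon(n),1)$. Since $F$ may be a point, we have
\[
n \leq \sigma(X) \leq n/\epsilon(n).
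\]
For example, $\sigma(\PP^{1}) = 1$ and $\sigma(\PP^{n}) = n+1$ for $n \geq 2$. We will also use an integer $\ell(n)$ supplied by the effective Iitaka fibration theorem of \cite{HX15}; see Section \ref{sect:adjoint}.

\subsection{Main results}

Let $M \subset \Mor(B,X)$ be an irreducible component with its reduced structure. The finite part $f: Y \to X$ of the Stein factorization of $\ev: M \times B \to X$ is the normalization of the closure of $\ev(M \times B)$ in the algebraic closure of its function field inside $\mathbb{C}(M \times B)$.

\begin{theorem} \label{intro:main}
Let $M \subset \Mor(B,X)$ be an irreducible component consisting of non-free maps of degree
\[
d > 2g \, \sigma(X),
\]
and let $f: Y \to X$ be the finite part of the Stein factorization of $\ev$.
\begin{enumerate}
\item We have $a(f(Y)) \geq a(Y) \geq 1$. If $\ev$ is dominant then $a(Y) = 1$.
\item If $a(Y) = 1$, there is a dominant rational map $\phi: Y \dashrightarrow T$ to a projective variety, with irreducible general fiber $F$, such that:
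\begin{enumerate}
\item $0 < \dim F < n$ and $a(F) = 1$.
\item $F$ is adjoint rigid.
\item Let $s': B \to Y$ be the lift of a general $s \in M$. The maps $\phi \circ s': B \to T$ vary in a family of dimension at most
\[
\Gamma = \tfrac{1}{2}(n+1)^{2} \ell(n) \, g.
\]
In particular, the deformations of $(\mathrm{id},s')$ in the component of $B \times_{T} Y$ dominating $B$ have codimension at most $\Gamma$ in $M$.
\end{enumerate}
\item If $\ev$ is dominant and a general $s \in M$ is not birational onto its image, then its image is a rational curve of anticanonical degree $2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus \cite[Theorem 1.2]{LRT24} holds with $\xi = 2ng/\epsilon(n) + 1$ and with the above $\Gamma$. Part (2) also covers non-dominant components with $a(Y) = 1$, and it records that $\dim F < n$. Both constants must grow at least linearly in $g$, and the factor $2$ in $2g\,\sigma(X)$ cannot be lowered (Examples \ref{exam:hyperelliptic} and \ref{exam:gamma}). We do not make $\epsilon(n)$ or $\ell(n)$ explicit.
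\end{remark}

Theorem \ref{intro:main} is deduced from the next result. It involves no unspecified constants, and it applies in all degrees to the entire non-free locus.

\begin{theorem} \label{intro:alldegrees}
Let $N \subset \Mor(B,X)$ be any irreducible locally closed subvariety consisting of non-free maps of degree $d$. A general $s \in N$ lies in an irreducible subvariety $N' \subset N$ with the following properties. Let $W \to B$ be a resolution of the subvariety of $B \times X$ swept out by the graphs of the maps in $N'$, let $F$ be its general fiber, and put $c = n - \dim F$. Then $c \geq 1$ and:
\begin{enumerate}
\item A general member of $N'$ is a relatively free section of $W \to B$.
\item $\dim N - \dim N' \leq c(g+1) - 1$.
\item $\dim N < a(F) d + n(1-g) + 2gc$.
\end{enumerate}
In particular, if $N$ is a component then $a(F)d > d - 2gc$.
\end{theorem}

Here a section $C$ is \emph{relatively free} if $T_{W/B}|_{C}$ is globally generated with vanishing $H^{1}$. For every $n$ and infinitely many $g$, there are components for which no choice of $N'$ does better than (2).

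\begin{corollary} \label{intro:corollary}
Assume that $a(Z) < 1$ for every subvariety $Z \subsetneq X$, and write $\sigma = \sigma(X)$.
\begin{enumerate}
\item If $d > 2g\sigma$, then the degree $d$ part of $\Mor(B,X)$ is a normal local complete intersection of dimension $d + n(1-g)$, or is empty. Its non-free locus has codimension at least $d/\sigma - 2g + 1$.
\item If $d > 3g\sigma$, then $\mu^{min}(s^{*}T_{X}) \geq 2g$ for a general $s$ in each component of degree $d$.
\item Fix $\eta > 0$. If $B$ is hyperelliptic of sufficiently large genus, then $\Mor(B,X)$ has a component of degree at least $(\sigma - \eta)g$ consisting of non-free maps.
\end{enumerate}
\end{corollary}

For each such $X$ this determines the growth rate of the best threshold valid for all curves of genus $g$ up to a factor of $2$; we do not know its exact value. Part (2) concerns the stronger notion of freeness used in \cite{JLR26}. General hypersurfaces of Fano index at least $3$ satisfy the hypothesis by \cite[Theorem 1.9]{JLR26}, so the quadratic function in \cite[Corollary 1.11]{JLR26} can be taken linear. Part (1) should be compared with \cite[Theorem 1.9]{LRT26}, which bounds the codimension of the smaller locus where $s^{*}T_{X}$ is not generically globally generated. For hypersurfaces of very low degree, the circle method gives finer information on $\Mor(B,X)$; see \cite{HaseLiu24} and \cite{GHL24}.

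The key step needs no positivity assumption.

\begin{theorem}[Clifford inequality] \label{intro:clifford}
Let $\cX \to B$ be a surjective morphism with connected fibers from a smooth complex projective variety. Let $N$ be an irreducible family of sections which dominates $\cX$. A general $C \in N$ lies in an irreducible subfamily $N' \subset N$ whose general member is relatively free in a resolution $W$ of the locus swept out by $N'$, and which satisfies
\[
(\dim N - \dim N') + h^{1}(C,T_{\cX/B}|_{C}) \leq (g+1)(\dim \cX - \dim W).
\]
\end{theorem}

When $\cX$ compactifies the total space of an effective special line bundle $\mathcal{L}$ and $N = H^{0}(B,\mathcal{L})$, this is Clifford's theorem $h^{0}(\mathcal{L}) + h^{1}(\mathcal{L}) \leq g+1$.

The proof runs as follows. By Serre duality an obstructed section lifts to the total space of $\Omega_{\cX/B} \otimes K_{B}$. The symplectic pairing of two deformations of this lift is a regular differential on $B$, so it is zero as soon as it vanishes at $g$ general points. This bounds the number of deformations transverse to the null foliation of the locus swept out by the lifts. Null foliations on subvarieties of cotangent bundles were used earlier in the study of minimal rational curves; see \cite{HR04} and \cite{Hwang15}. The passage from large families of sections to Fujita invariants, through the gap $\epsilon(n)$ and the Iitaka fibration, follows the strategy of \cite{LRT26} and \cite{LRT24}.

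\section{Background}

We work over a finitely generated extension $k$ of $\mathbb{C}$. Fields other than $\mathbb{C}$ arise only when we pass to generic fibers. Since $\overline{k}$ is abstractly isomorphic to $\mathbb{C}$, results on complex varieties apply over $\overline{k}$. Varieties are geometrically integral, and general points are taken over $\overline{k}$.

A \emph{fibration} is a dominant rational map with geometrically integral generic fiber. Equivalently, the function field of the target is algebraically closed in that of the source. Following \cite{LRT26}, a \emph{good fibration} is a surjective morphism $\cX \to B$ with geometrically connected fibers from a smooth projective variety. We write $L$ for $-K_{X}$ and for all of its pullbacks.

\subsection{Families of sections}

\begin{definition}
A \emph{family of sections} of a good fibration $\cX \to B$ is a variety $N$ with a morphism $N \to \Sec(\cX/B)$ that is generically finite onto its image. We freely replace $N$ by a dense open subset. We denote by $W_{N}$ a resolution of the closure of the image of $\ev: N \times B \to \cX$. The \emph{rank} $\rk(N)$ is the relative dimension of $W_{N} \to B$.

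For general $s \in N$ the tangent space $T_{s}N$ is a subspace of $H^{0}(B,s^{*}T_{\cX/B})$. We let $E_{s} \subset s^{*}T_{\cX/B}$ be the subsheaf it generates. For a line bundle $A$ on $B$ we set
\[
h_{A}(N) = \dim \Hom(E_{s},A) \qquad (s \in N \textrm{ general}).
\]
\end{definition}

Families of maps $B \to Y$ are regarded as families of sections of $B \times Y$. The generic fiber of $W_{N} \to B$ is dominated by a base change of $N$, so $W_{N} \to B$ is a good fibration. A rational map from $N \times B$ to a projective variety becomes a morphism after shrinking $N$. Hence $N$ is also a dominant family of sections of $W_{N}$.

By generic smoothness $E_{s}$ is a globally generated vector bundle of rank $\rk(N)$. It does not change when we compose with a $B$-morphism that is generically finite on the locus swept out by $N$, because a surjection of bundles of equal rank is an isomorphism. In particular $\rk(N)$ and $h_{A}(N)$ may be computed on $W_{N}$.

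\begin{lemma} \label{lemm:free}
Let $N$ be a dominant family of sections of a good fibration $W \to B$ of relative dimension $m$, and let $C$ be a general member. Then $\dim N \leq -K_{W/B} \cdot C + m$. If $h_{K_{B}}(N) = 0$, then $C$ is relatively free and $\dim N \leq -K_{W/B} \cdot C + m(1-g)$.
\end{lemma}

\begin{proof}
The bundle $T_{W/B}|_{C}$ is generically globally generated, so its $h^{0}$ is at most its degree plus its rank (\cite[Lemma 2.4]{LRT24}). If $h_{K_{B}}(N) = 0$ then $H^{1}(E_{s}) = 0$ by Serre duality. As $E_{s}$ is globally generated, $H^{1}(E_{s}(-p)) = 0$ for all $p \in B$. The inclusion $E_{s} \subset T_{W/B}|_{C}$ has torsion cokernel, so $H^{1}(T_{W/B}|_{C}(-p)) = 0$ for all $p$. Thus $C$ is relatively free, and Riemann--Roch gives the bound.
\end{proof}

\subsection{Adjoint bundles} \label{sect:adjoint}

We use the following standard facts. The Fujita invariant does not increase under dominant generically finite pullback, nor under restriction to a general member of a dominant family of subvarieties (\cite[Lemmas 4.7 and 4.8]{LST22}). The Fujita invariant and the Iitaka dimension of the adjoint divisor are constant on the general members of a family (\cite[Theorem 4.3]{LT17}). If $L$ is big and nef and $K_{Y} + L$ is pseudo-effective, then $K_{Y}+L$ is $\mathbb{Q}$-linearly equivalent to an effective divisor (\cite{BCHM10}). We also need weak positivity and the effective Iitaka fibration theorem.

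\begin{theorem}[{\cite[Theorem 1.1]{Fujino17}}] \label{theo:weakpos}
Let $\pi: W \to B$ be a good fibration, let $(W,\Delta)$ be klt, and let $j>0$ be an integer such that $j\Delta$ is integral. Then every quotient bundle of $\pi_{*}\OO_{W}(j(K_{W/B} + \Delta))$ has non-negative degree.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{HX15}}] \label{theo:hx}
Given $m$ and $b$, there is an integer $j>0$ with the following property. Let $(F,\Delta)$ be a projective klt pair of dimension $m$ with $\kappa(K_{F} + \Delta) \geq 0$. Assume that $\Delta$ has coefficients $1/b$ and is big over the generic point of the base of the Iitaka fibration. Then $|j(K_{F} + \Delta)|$ defines a map birational to the Iitaka fibration.
\end{theorem}

By \cite{KMM92} there is an integer $b = b(n) \geq 2$ such that $|-bK_{X}|$ is basepoint free for every smooth Fano $n$-fold $X$. We let $\ell(n)$ be a common multiple of $b$ and of the integers given by Theorem \ref{theo:hx} for this $b$ and all $m \leq n$.

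\begin{lemma} \label{lemm:abound}
Let $\pi: W \to B$ be a good fibration with a morphism $W \to X$ whose restriction to a general fiber $F$ is generically finite onto its image. If $C$ is a general member of a dominant family of sections, then $-K_{W/B} \cdot C \leq a(F) \, L \cdot C$.
\end{lemma}

\begin{proof}
Fix a rational number $a' > a(F)$. Since $L$ is semiample, there is a $\Delta \sim_{\mathbb{Q}} a'L$ with $(W,\Delta)$ klt. For sufficiently divisible $j$ the bundle $\cV = \pi_{*}\OO_{W}(j(K_{W/B} + \Delta))$ is non-zero. As $C$ contains a general point of $W$, the restriction map $\cV \to \OO_{W}(j(K_{W/B} + \Delta))|_{C}$ is non-zero. Theorem \ref{theo:weakpos} gives $(K_{W/B} + a'L) \cdot C \geq 0$. Now let $a'$ tend to $a(F)$.
\end{proof}

\subsection{Foliations}

\begin{lemma} \label{lemm:algebraicpart}
Let $\cN$ be a foliation on a variety $Z$ over $k$. There are a fibration $\rho: Z \dashrightarrow Z'$ and a foliation $\cN'$ on $Z'$, both defined over $k$, such that $\cN = (d\rho)^{-1}\cN'$ generically and $Z'_{\overline{k}}$ is not covered by positive-dimensional subvarieties tangent to $\cN'$.
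\end{lemma}

\begin{proof}
Over $\overline{k}$, a foliation covered by positive-dimensional tangent subvarieties is pulled back from a variety of smaller dimension (\cite[Section 2.3]{LPT18}). So we take $\dim Z'$ minimal. If $\rho_{1}$ and $\rho_{2}$ both have the stated properties, each contracts the general fibers of the other. Thus the subfield $\overline{k}(Z') \subset \overline{k}(Z)$ is unique. It is therefore Galois invariant, and it descends to $k$.
\end{proof}

\section{A Clifford inequality} \label{sect:clifford}

The subfamilies we construct depend on auxiliary choices. It will matter in Section \ref{sect:fibrations} that these choices vary irreducibly, and the following definition keeps track of this.

\begin{definition}
A \emph{slicing} of a family of sections $N$ is a pair of fibrations $u: \widehat{N} \to N$ and $t: \widehat{N} \to P$ such that $(u,t): \widehat{N} \to N \times P$ is generically finite onto its image. A general fiber $N'$ of $t$ is again a family of sections, called a \emph{slice}. The \emph{rank} of the slicing is $\rk(N')$ and its \emph{codimension} is $\dim N - \dim N' \geq 0$.
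\end{definition}

Slicings can be composed. Given a slicing of the generic fiber of $t$ over $k(P)$, spread it out to fibrations $\widehat{N}_{2} \to \widehat{N}$ and $\widehat{N}_{2} \to P_{2}$ over $P$. Then $k(\widehat{N}_{2})$ is algebraic over $k(\widehat{N})k(P_{2})$, and hence over $k(N)k(P_{2})$. So we obtain a slicing of $N$, and the codimensions add.

For the rest of this section we fix a line bundle $A$ on $B$ and put $\gamma = h^{0}(B,A)$. The main case is $A = K_{B}$, where $\gamma = g$.

\begin{proposition} \label{prop:key}
Let $N$ be a family of sections of rank $r$ with $h = h_{A}(N) > 0$. Then $N$ has a slicing of some rank $m < r$ and of codimension at most $(\gamma + 1)(r-m) - h$.
\end{proposition}

\begin{proof}
We regard $N$ as a dominant family of sections of $\pi: W = W_{N} \to B$.

\textbf{Step 1:} We lift the family to the cotangent bundle. After shrinking $N$, the spaces $\Hom(E_{s},A)$ are the fibers of a vector bundle $u: \widehat{N} \to N$ of rank $h$. Let $\mathbb{T}$ be the total space of $\Omega_{W/B} \otimes \pi^{*}A$ over the smooth locus of $\pi$. For $(s,\omega) \in \widehat{N}$, the sheaves $E_{s}$ and $s^{*}T_{W/B}$ agree at the generic point of $B$. Thus $\omega$ is a rational section of $s^{*}\Omega_{W/B} \otimes A$. This defines a rational $B$-map
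\[
e: \widehat{N} \times B \dashrightarrow \mathbb{T}, \qquad (s,\omega,p) \mapsto (s(p),\omega(p)).
\]
Let $Z$ be the closure of its image. For $p \in B$ we write $e_{p} = e(-,p)$, and for a tangent vector $v$ to $\widehat{N}$ we write $v(p) = de_{p}(v)$.

Define a $1$-form $\alpha$ on $\widehat{N}$ with values in the fixed vector space $H^{0}(B,A)$ by
\[
\alpha_{(s,\omega)}(v) = \omega(u_{*}v).
\]
This makes sense because $u_{*}v \in T_{s}N \subset H^{0}(B,E_{s})$. For general $p$, a trivialization of $A|_{p}$ identifies the fiber $\mathbb{T}_{p}$ with the cotangent bundle of $W_{p}$. Let $\theta_{p}$ be its tautological $1$-form and $\Omega_{p} = d\theta_{p}$ its symplectic form. By the definition of $\theta_{p}$, the form $e_{p}^{*}\theta_{p}$ is $\alpha$ followed by evaluation at $p$. Evaluation at $p$ is a constant linear map on $H^{0}(B,A)$, so it commutes with the exterior derivative on $\widehat{N}$. Hence
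\begin{equation} \label{eq:pairing}
\Omega_{p}(v(p),w(p)) = d\alpha(v,w)(p), \qquad \textrm{where } d\alpha(v,w) \in H^{0}(B,A).
\end{equation}

\textbf{Step 2:} We construct $P$. On a dense open subset of $Z$, the kernels of the forms $\Omega_{p}|_{Z_{p}}$ form a subbundle $\cN \subset T_{Z/B}$. It is a foliation because these forms are closed. Let $\rho: Z \dashrightarrow Z'$ and $\cN'$ be given by Lemma \ref{lemm:algebraicpart}, and put $m' = \dim Z - \dim Z'$. We have $\ker d\rho \subset \cN \subset T_{Z/B}$. So $Z \to B$ factors through $\rho$, and we may choose the model $Z' \to B$ to be a good fibration.

After shrinking $\widehat{N}$, the composition $\rho \circ e$ defines a morphism $\widehat{N} \to \Sec(Z'/B)$. Factor it as a fibration $t: \widehat{N} \to P$ followed by a map that is generically finite onto its image. Then $P$ is a dominant family of sections of $Z'$.

All of these objects are defined over $k$, and the remaining assertions may be checked over $\overline{k}$. Choose general points $p_{1},\ldots,p_{\gamma},q \in B$, so that
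\begin{equation} \label{eq:vanishing}
H^{0}(B,A(-p_{1} - \cdots - p_{\gamma})) = 0.
\end{equation}
Then choose a general point $x \in \widehat{N}$. For each $p \in \{p_{1},\ldots,p_{\gamma},q\}$ the map $e_{p}: \widehat{N} \dashrightarrow Z_{p}$ is a submersion at $x$. Near $e_{p}(x)$ the map $\rho$ is smooth and $\cN = (d\rho)^{-1}\cN'$.

For $I \subset \{1,\ldots,\gamma\}$ define
\[
V_{I} = \{ v \in T_{x}\widehat{N} \mid d\rho(v(p_{i})) = 0 \textrm{ for all } i \in I \}.
\]
Let $J$ be the complement of $I$, and take $v \in V_{I}$ and $w \in V_{J}$. For every $i$, the vectors $v(p_{i})$ and $w(p_{i})$ are tangent to $Z_{p_{i}}$ and one of them lies in $\cN$. By \eqref{eq:pairing} the section $d\alpha(v,w)$ vanishes at every $p_{i}$, so it is zero by \eqref{eq:vanishing}. Applying \eqref{eq:pairing} at $q$, we find
\begin{equation} \label{eq:orthogonal}
\Omega_{q}(v(q),w(q)) = 0 \qquad \textrm{for all } v \in V_{I}, \ w \in V_{J}.
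\end{equation}

\textbf{Step 3:} We show that the evaluation map $P \to Z'_{p_{1}} \times \cdots \times Z'_{p_{\gamma}}$ is generically finite onto its image. Let $\Phi$ be the component through $t(x)$ of a fiber, and suppose that $\dim \Phi > 0$. Since $P \to \Sec(Z'/B)$ is generically finite and $q$ is general, the image $\Phi_{q}$ of $\Phi$ in $Z'_{q}$ has positive dimension. As $x$ and $q$ vary, the varieties $\Phi_{q}$ cover a dense open subset of $Z'$.

Take $I = \{1,\ldots,\gamma\}$ and $J = \emptyset$. The tangent space to $\Phi_{q}$ at its general point $\rho(e_{q}(x))$ consists of the vectors $d\rho(v(q))$ with $v \in V_{I}$. The vectors $w(q)$ with $w \in V_{\emptyset}$ fill out the tangent space to $Z_{q}$. So \eqref{eq:orthogonal} says that $v(q) \in \cN$. Thus $\Phi_{q}$ is tangent to $\cN'$, contradicting Lemma \ref{lemm:algebraicpart}.

\textbf{Step 4:} We bound $\dim P$. Let $\delta_{j}$ be the dimension of the image of $P$ under evaluation at $j$ general points of $B$, and put $r_{j} = \delta_{j+1} - \delta_{j}$. Step 3 gives $\delta_{\gamma+1} = \dim P$, so
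\[
\dim P = r_{0} + r_{1} + \cdots + r_{\gamma}.
\]
By generic smoothness the space $\{ d\rho(v(q)) \mid v \in V_{I} \}$ has dimension $r_{|I|}$. Therefore
\[
R_{I} = \{ v(q) \mid v \in V_{I} \} + \ker d\rho \ \subset \ T_{e_{q}(x)}Z_{q}
\]
has dimension $r_{|I|} + m'$. By \eqref{eq:orthogonal} and the inclusion $\ker d\rho \subset \cN$, the spaces $R_{I}$ and $R_{J}$ are orthogonal whenever $I$ and $J$ are complementary. They lie in the symplectic vector space $T_{e_{q}(x)}\mathbb{T}_{q}$, which has dimension $2r$. Hence
\[
r_{j} + r_{\gamma - j} \leq 2(r - m') \qquad \textrm{for } 0 \leq j \leq \gamma.
\]
Summing over $j$ gives $\dim P \leq (\gamma+1)(r-m')$.

\textbf{Step 5:} We check that $(u,t)$ is the desired slicing. Suppose $v \in T_{x}\widehat{N}$ is killed by $u_{*}$ and $t_{*}$. The first condition identifies $v$ with an element $\omega' \in \Hom(E_{s},A)$, where $s = u(x)$. Then $d\alpha(v,w) = \omega'(u_{*}w)$ for every $w$. The second condition shows that $v \in V_{\{1,\ldots,\gamma\}}$, so $d\alpha(v,w) = 0$ for every $w$ by Step 2. Since $T_{s}N$ generates $E_{s}$, we get $\omega' = 0$. Thus $(u,t)$ is generically finite onto its image.

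If $v$ is tangent to the slice through $x$, then $v(q) \in \ker d\rho$, and $(u_{*}v)(q)$ is the projection of $v(q)$ to $W_{q}$. So the slicing has rank $m \leq m'$. Its codimension is
\[
\dim N - (\dim \widehat{N} - \dim P) = \dim P - h \leq (\gamma+1)(r-m) - h.
\]
The codimension is non-negative and $h > 0$, so $m < r$.
\end{proof}

\begin{theorem} \label{theo:clifford}
Every family of sections $N$ has a slicing whose slices $N'$ satisfy $h_{A}(N') = 0$ and
\[
(\dim N - \dim N') + h_{A}(N) \leq (\gamma+1)(\rk(N) - \rk(N')).
\]
\end{theorem}

\begin{proof}
We use induction on $\rk(N)$, over all fields $k$ at once. If $h_{A}(N) = 0$, which includes the case of rank $0$, take $\widehat{N} = N$ and let $P$ be a point. Otherwise apply Proposition \ref{prop:key}, apply the inductive hypothesis to the generic slice over $k(P)$, and compose the two slicings. Adding the two bounds on the codimension gives the inequality.
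\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:clifford}]
Take $A = K_{B}$ and let $N'$ be the closure of the image of a slice. Relative freeness follows from Lemma \ref{lemm:free}. Since $N$ is dominant, $E_{s}$ has full rank in $T_{\cX/B}|_{C}$. Hence $h_{K_{B}}(N) = h^{1}(E_{s}) \geq h^{1}(T_{\cX/B}|_{C})$.
\end{proof}

\section{Constructing fibrations} \label{sect:fibrations}

A slicing of a family of maps to $Y$ produces subvarieties of $B \times Y$. Their fibers over $B$ need not be the fibers of a rational map on $Y$. In this section we obtain such a map by passing to Iitaka fibrations, at a controlled cost in codimension. The first lemma is known (see \cite[Proposition 4.14]{LT17}), and we include the short proof.

\begin{lemma} \label{lemm:rigid}
Let $Y$ be a smooth projective variety and let $L$ be a big and nef divisor with $K_{Y} + L$ pseudo-effective. Let $U \to T$ be the universal family over a subvariety $T \subset \Hilb(Y)$. Assume that $U$ dominates $Y$ and that a general member is integral, with a resolution $G$ satisfying $\kappa(K_{G} + L|_{G}) = 0$. Then $U \to Y$ is generically finite.
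\end{lemma}

\begin{proof}
We may take $G$ to be a general fiber of a resolution of $U$, lying over $z \in T$. Let $\nu: G \to Y$ be the induced map and let $e = \dim Y - \dim G$. The tangent space $T_{z}T$ gives sections of the normal sheaf of $\nu$. These generate it at the generic point, and no non-zero tangent vector vanishes there. The wedge product of any $e$ of them is a section of $K_{G} - \nu^{*}K_{Y}$.

Suppose that $\dim T > e$. Choose linearly independent $v_{0},\ldots,v_{e} \in T_{z}T$ such that $v_{1},\ldots,v_{e}$ is a basis of the normal sheaf at the generic point. Then $v_{0} = \sum u_{i}v_{i}$ for rational functions $u_{i}$ which are not all constant. By Cramer's rule $h^{0}(K_{G} - \nu^{*}K_{Y}) \geq 2$. Since $G$ is general, $\nu^{*}(K_{Y} + L)$ is $\mathbb{Q}$-linearly equivalent to an effective divisor. Thus $\kappa(K_{G} + L|_{G}) > 0$, a contradiction.
\end{proof}

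\begin{proposition} \label{prop:descent}
Let $Y$ be a smooth complex projective variety with a morphism to $X$ that is generically finite onto its image, and assume that $a(Y) = 1$. Let $M$ be a family of maps $B \to Y$ such that $M \times B \to Y$ is a fibration. Suppose that $M$ has a slicing of rank $m$ and codimension $\delta$ with the following property: for a general slice $N'$, the general fiber $F_{1}$ of $W = W_{N'}$ and the sections $C$ in $N'$ satisfy
\[
a(F_{1}) = 1 \qquad \textrm{and} \qquad (K_{W/B} + L) \cdot C \leq \beta.
\]
Then there is a fibration $\phi: Y \dashrightarrow T$ whose general fiber $G$ is adjoint rigid with $a(G) = 1$ and $0 < \dim G \leq m$. Moreover, the maps $\phi \circ s$ for general $s \in M$ vary in a family of dimension at most $\delta + m(\ell(n)\beta + 1)$.
\end{proposition}

\begin{proof}
Let $(\widehat{M},P)$ be the slicing and write $\ell = \ell(n)$. We first work with the generic slice $N'$ and with $\pi: W \to B$ over the field $\mathbb{C}(P)$. Set
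\[
\cV = \pi_{*}\OO_{W}(\ell(K_{W/B} + L)).
\]
Apply Theorems \ref{theo:weakpos} and \ref{theo:hx} with $\Delta$ equal to $\frac{1}{b}$ times a general member of $|bL|$. They show that the quotient bundles of $\cV$ have non-negative degree, and that the induced map
\[
\psi: W \dashrightarrow S \subset \PP(\cV)
\]
onto its image $S$ restricts to the Iitaka fibration of $K_{F_{1}} + L$ on a general fiber. Let $\kappa$ be the relative dimension of $S$ over $B$. Since $a(F_{1}) = 1$, the divisor $K_{F_{1}} + L$ is not big, so $\kappa \leq m - 1$. A resolution $G$ of a general fiber of $\psi$ has positive dimension and satisfies $\kappa(K_{G} + L) = 0$. Hence $a(G) = 1$ and $G$ is adjoint rigid.

\textbf{Step 1:} We bound the family of sections $\psi(C)$. Factor $N' \to \Sec(\PP(\cV)/B)$ as a fibration $N' \to P_{2}$ followed by a generically finite map. Then $P_{2}$ is a family of sections of rank $\kappa$. A general member corresponds to an exact sequence
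\[
0 \to \mathcal{K} \to \cV \to Q \to 0,
\]
where $Q$ is the image of $\cV$ in $\OO_{W}(\ell(K_{W/B} + L))|_{C}$. Thus $\deg Q \leq \ell\beta$. The relative tangent bundle of $\PP(\cV)$ restricts to $\mathcal{K}^{\vee} \otimes Q$ on this section.

A subbundle of $\mathcal{K}^{\vee} \otimes Q$ of rank $\kappa$ has the form $\mathcal{R}^{\vee} \otimes Q$ for a quotient bundle $\mathcal{R}$ of $\mathcal{K}$. The pushout of $\cV$ along $\mathcal{K} \to \mathcal{R}$ is a quotient of $\cV$, so $\deg \mathcal{R} + \deg Q \geq 0$. Hence every subsheaf of $\mathcal{K}^{\vee} \otimes Q$ of rank $\kappa$ has degree at most $(\kappa+1)\ell\beta$. The tangent space to $P_{2}$ generates such a subsheaf, and a globally generated bundle has $h^{0} \leq \deg + \rk$. Therefore
\[
\dim_{\mathbb{C}(P)} P_{2} \leq (\kappa+1)\ell\beta + \kappa \leq m(\ell\beta+1).
\]
Composing slicings, we get a slicing $(\widehat{M},P_{2})$ of $M$ of codimension at most $\delta + m(\ell\beta + 1)$.

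\textbf{Step 2:} We descend $\psi$ to $Y$. Spread out $\psi$ to a fibration $\mathcal{W} \dashrightarrow \mathcal{S}$ of complex varieties over $P \times B$. The map $\widehat{M} \times B \to M \times B \to Y$ is a fibration, and it factors through a dominant map to $\mathcal{W}$. So $\mathbb{C}(Y)$ is algebraically closed in $\mathbb{C}(\mathcal{W})$.

A general fiber of $\mathcal{W} \dashrightarrow \mathcal{S}$ maps birationally onto a subvariety of $Y$. This defines a rational map $\mathcal{S} \dashrightarrow \Hilb(Y)$. Let $T$ be the closure of its image and let $U \to T$ be the universal family. We have dominant maps $\mathcal{W} \dashrightarrow U \to Y$. The second is generically finite by Lemma \ref{lemm:rigid}, so it is birational by the previous paragraph. Let $\phi$ be the composition $Y \dashrightarrow U \to T$. Its general fiber is birational to $G$.

By construction, $\mathcal{W} \to Y \dashrightarrow T$ factors through $\mathcal{S}$. Thus for a general point of $\widehat{M}$ lying over $s \in M$, the map $\phi \circ s$ depends only on its image in $P_{2}$. A general fiber of $s \mapsto \phi \circ s$ therefore contains the image of a slice from Step 1. This gives the dimension bound.
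\end{proof}

\section{Main results}

\subsection{Non-free families and Fujita invariants}

\begin{proposition} \label{prop:inequality}
Let $Y$ be a smooth complex projective variety with a morphism to $X$ that is generically finite onto its image. Let $N$ be a family of maps $B \to Y$ of $L$-degree $d$, and assume that $Y = X$ or that $N$ dominates $Y$. Put
\[
\tau = d + n(1-g) - \dim N.
\]
Let $A = K_{B}(D)$ with $D \geq 0$ and let $\gamma = h^{0}(B,A)$. Suppose that $\rk(N) < n$ or $h_{A}(N) > 0$.

Then $N$ has a slicing of rank $n - c < n$ and codimension at most $c(\gamma+1) - 1$ with the following property. For a general slice $N'$, a general $C \in N'$ is relatively free in $W = W_{N'}$, and the general fiber $F$ of $W$ satisfies
\begin{equation} \label{eq:main}
(1 - a(F))d \ \leq \ (K_{W/B} + L) \cdot C \ \leq \ \tau + c(g+\gamma) - 1.
\end{equation}
\end{proposition}

\begin{proof}
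Take the slicing of Theorem \ref{theo:clifford}, with rank $m = n - c$ and codimension $\delta$. Under either hypothesis, that theorem gives $c \geq 1$ and $\delta \leq c(\gamma+1) - 1$. As $K_{B} \subset A$, we have $h_{K_{B}}(N') = 0$. By Lemma \ref{lemm:free} the section $C$ is relatively free and
\[
d + n(1-g) - \tau - \delta = \dim N' \leq -K_{W/B} \cdot C + m(1-g).
\]
Thus $(K_{W/B} + L) \cdot C \leq \tau + \delta + c(g-1)$, which gives the upper bound. Our assumption on $Y$ ensures that $F \to X$ is generically finite onto its image, so the lower bound is Lemma \ref{lemm:abound}.
\end{proof}

Suppose the maps in $N$ are non-free as maps to $X$. Then the hypothesis of Proposition \ref{prop:inequality} holds for $A = K_{B}$. Indeed, $\rk(N)$ and $h_{K_{B}}(N)$ can be computed on $B \times X$. If they were equal to $n$ and $0$, then a general map would be free by Lemma \ref{lemm:free}.

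\begin{proof}[Proof of Theorem \ref{intro:alldegrees}]
Apply Proposition \ref{prop:inequality} with $Y = X$ and $A = K_{B}$, and take the closure of the image of a slice. Assertions (1) and (2) are immediate, and (3) is a rearrangement of \eqref{eq:main}. For a component we have $\tau \leq 0$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:corollary} (1) and (2)]
When $Y = X$, the variety $F$ in Proposition \ref{prop:inequality} is birational to a proper subvariety of $X$. So $1 - a(F) \geq c/\sigma$.

(1) For an irreducible component $N$ of the non-free locus, \eqref{eq:main} gives
\[
\tau \geq c(d/\sigma - 2g) + 1 \geq d/\sigma - 2g + 1 > 1.
\]
Hence every component of $\Mor(B,X)$ of degree $d$ is generically free and has dimension $d + n(1-g)$. The non-free locus has the stated codimension, which is at least $2$. Near $s$, the scheme $\Mor(B,X)$ is cut out by $h^{1}(s^{*}T_{X})$ equations in a smooth germ of dimension $h^{0}(s^{*}T_{X})$. So it is a local complete intersection, and it is normal by Serre's criterion.

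(2) Take $A = K_{B}(D)$ with $\deg D = g+1$, so that $\deg A = 3g-1$ and $\gamma = 2g$. Suppose that for a general $s$ in a component $M$ the bundle $s^{*}T_{X}$ has a quotient $\mathcal{Q}$ of slope less than $2g$. Then $\chi(\mathcal{Q}^{\vee} \otimes A) > 0$, so $\Hom(s^{*}T_{X},A) \neq 0$. Hence $\rk(M) < n$ or $h_{A}(M) > 0$. Now \eqref{eq:main} gives $cd/\sigma < 3gc$, a contradiction.
\end{proof}

\subsection{Classifying non-free curves}

We treat multiple covers by sharpening the dimension count of \cite[Theorem 5.3]{LRT24}.

\begin{proposition} \label{prop:covers}
Let $M$ be a component of $\Mor(B,X)$ of degree $d > 2g\,\sigma(X)$ whose members dominate $X$. If a general $s \in M$ is not birational onto its image, then the image is a rational curve of anticanonical degree $2$.
\end{proposition}

\begin{proof}
Write $s = s_{0} \circ h$, where $h: B \to B_{0}$ has degree $e \geq 2$ and $s_{0}$ is birational onto its image. Put $d_{0} = d/e$ and $\sigma = \sigma(X)$. Both $e$ and $g(B_{0})$ are constant for general $s$.

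Suppose that $g(B_{0}) \geq 1$. The field $\mathbb{C}(B)$ has only countably many subfields of positive genus. In genus at least $2$ this is the de Franchis--Severi theorem, and a subfield of genus $1$ is determined by an algebraic subgroup of the Jacobian of $B$. So we may take $h$ to be independent of $s$. The maps $s_{0}$ then form a family of dimension $\dim M$ which dominates $X$. The fibers of the locus it sweeps out in $B_{0} \times X$ cover $X$, so a general one has Fujita invariant at most $1$. Lemmas \ref{lemm:free} and \ref{lemm:abound} give
\[
d + n(1-g) \leq \dim M \leq d_{0} + n.
\]
As $d_{0} \leq d/2$, we get $d \leq 2ng \leq 2g\sigma$, a contradiction.

Thus $B_{0} = \PP^{1}$. The curve $s_{0}$ passes through a general point, so it is free. Hence $d_{0} \geq 2$ and $\Mor(\PP^{1},X)$ has dimension $d_{0} + n$ at $s_{0}$. By Clifford's theorem and Riemann--Roch, $h^{0}(h^{*}T_{\PP^{1}}) \leq \max\{e+1,2e+1-g\}$. Accounting for $\mathrm{PGL}_{2}$, we obtain
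\[
ed_{0} + n(1-g) \leq \dim M \leq \max\{e+1,\,2e+1-g\} + d_{0} + n - 3.
\]
If the maximum is $e+1$, then $(e-1)(d_{0}-1) \leq ng - 1$. This gives
\[
d = ed_{0} \leq 2(e-1)(d_{0}-1) + 2 \leq 2ng,
\]
which is impossible. Hence $(e-1)(d_{0}-2) \leq (n-1)g$. If $d_{0} \geq 3$, then the image curve has Fujita invariant $2/d_{0} < 1$, so $\sigma \geq (n-1)d_{0}/(d_{0}-2)$. It follows that $d \leq 2(e-1)d_{0} \leq 2g\sigma$, again a contradiction. So $d_{0} = 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Replace $Y$ by a resolution and regard $M$ as a family of maps to $Y$. Then $M \times B \to Y$ is a fibration. Apply Proposition \ref{prop:inequality} with $A = K_{B}$, noting that $\tau \leq 0$. We obtain a slicing of rank $m = n - c < n$ and codimension $\delta \leq c(g+1) - 1$. The general fiber $F_{1}$ of $W$ satisfies
\begin{equation} \label{eq:component}
(1 - a(F_{1}))d \leq (K_{W/B} + L) \cdot C \leq 2gc - 1.
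\end{equation}

(1) If $a(F_{1}) < 1$, then \eqref{eq:component} gives $d < 2g\,\sigma(X)$. So $a(F_{1}) \geq 1$. The varieties $F_{1}$ dominate $Y$, and therefore $a(f(Y)) \geq a(Y) \geq a(F_{1}) \geq 1$. If $f(Y) = X$, these are all equalities.

(2) If $a(Y) = 1$ then $a(F_{1}) = 1$, and \eqref{eq:component} forces $g \geq 1$. In particular $\delta \leq 2gc$. Proposition \ref{prop:descent} with $\beta = 2gc - 1$ gives a fibration $\phi$ satisfying (a) and (b). Writing $\ell = \ell(n)$, the maps $\phi \circ s'$ vary in a family of dimension at most
\[
\delta + m(\ell(2gc-1) + 1) \leq 2gc(1 + \ell m) \leq 2\ell g \, c(m+1) \leq \tfrac{1}{2}(n+1)^{2}\ell g.
\]
The last step uses $c + (m+1) = n+1$. Consider the component through $s$ of the fiber of $s \mapsto \phi \circ s'$. It has codimension at most $\Gamma$ in $M$. After resolving $\phi$, its general members are sections of the component of $B \times_{T} Y$ which dominates $B$. This proves (c).

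(3) This is Proposition \ref{prop:covers}.
\end{proof}

\section{Optimality of the bounds}

\begin{example} \label{exam:hyperelliptic}
Let $X = \PP^{n}$ and let $h: B \to \PP^{1}$ be a double cover of genus $g \geq 2$, where $n+1$ divides $g+1$. Put
\[
e = \frac{ng-1}{n+1} \qquad \textrm{and} \qquad E_{0} = \OO(g)^{\oplus (n-1)} \oplus \OO(g-1).
\]
The bundle $E_{0}(-e)$ is globally generated of rank $n$ and degree $e$. So it is a quotient of $\OO^{\oplus (n+1)}$ with kernel $\OO(-e)$. By the Euler sequence we get a map $r: \PP^{1} \to \PP^{n}$ with $r^{*}T_{X} \cong E_{0}$. Nearby maps have the same splitting type.

Since $h_{*}\OO_{B} = \OO \oplus \OO(-g-1)$, we have $H^{0}(B,h^{*}E_{0}) = H^{0}(\PP^{1},E_{0})$. Thus the compositions of $h$ with the deformations of $r$ are dense in a generically smooth component $M$ of $\Mor(B,X)$. It satisfies
\[
\dim M = n(g+1) - 1 \qquad \textrm{and} \qquad d = 2ng - 2.
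\]
These maps are not free, because $h^{*}\OO(g-1) = K_{B}$.

A subsheaf of $E_{0}$ of rank $n - c$ has at most $(n-c)(g+1)$ independent sections. Hence every subfamily of rank $n-c$ through a general point of $M$ has codimension at least $c(g+1) - 1$. So Theorem \ref{intro:alldegrees} (2) is sharp. Since $h^{1}(h^{*}E_{0}) = 1$, Theorem \ref{intro:clifford} is sharp as well.

Every $F$ of dimension less than $n$ mapping generically finitely to $\PP^{n}$ has $a(F) \leq (\dim F + 1)/(n+1) < 1$. Thus Theorem \ref{intro:main} (2) fails for $M$. For $n \geq 2$ part (3) fails too, so the constant of \cite[Theorem 1.2]{LRT24} must satisfy $\xi(n,g) > 2ng - 2$ for these $g$. The ratio $d/(g\,\sigma(X))$ tends to $2$ when $n = 1$ and $g \to \infty$, and also when $n \to \infty$. So the factor $2$ in Theorem \ref{intro:main} and in Corollary \ref{intro:corollary} (1) is optimal.
\end{example}

\begin{example} \label{exam:gamma}
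Keep $B$ and $M$ as above, and let $X' = \PP^{n} \times \PP^{1}$. If $M_{2} \subset \Mor(B,\PP^{1})$ is a component of large degree, then $M \times M_{2}$ is a dominant non-free component of $\Mor(B,X')$ of large degree. At a general map $s$, its tangent space surjects onto $s^{*}T_{X'}|_{D}$ for a general divisor $D$ of degree $g$. A subfamily through $s$ of rank less than $\dim X'$ therefore has codimension at least $g$. So $\Gamma$ cannot be replaced by any number less than $g$ in Theorem \ref{intro:main}.
\end{example}

Finally we show that the invariant $\sigma(X)$ has to appear in the threshold.

\begin{proof}[Proof of Corollary \ref{intro:corollary} (3)]
Let $h: B \to \PP^{1}$ be the hyperelliptic map. Suppose first that $n = 1$, so that $\sigma = 1$. As in Example \ref{exam:hyperelliptic}, composing $h$ with the self-maps of $\PP^{1}$ of degree $\lfloor (g-1)/2 \rfloor$ gives a non-free component of degree at least $2g - 4$.

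Now let $n \geq 2$. By Mori's theorem $X$ contains a rational curve of degree at most $n+1$. Its Fujita invariant lies in $[2/(n+1),1)$, so $\sigma \geq n+1$. The Fujita invariant does not decrease on passing to the image in $X$, and varieties with $a(F) = 0$ contribute at most $n$ to the supremum. Hence there is a resolution $F$ of a uniruled subvariety of codimension $c \geq 1$, and a number $a' < a(F)$, such that $c/(1-a') > \sigma - \eta$.

By \cite[Theorem 1.7]{JLR26}, infinitely many components of $\Mor(\PP^{1},F)$ parametrize dominant families of curves $R$ and have dimension greater than $a(F)\,L \cdot R$. Such a component has dimension $-K_{F} \cdot R + \dim F$, and the degrees $L \cdot R$ are unbounded because $L$ is big. We may therefore fix a rational curve $R$ through a general point of $F$ with $-K_{F} \cdot R \geq a' L \cdot R$ and $L \cdot R > 0$.

Compose $h$ with a self-map of $\PP^{1}$ of degree $j$ and then with $R$. This gives a map $B \to F$ of $L$-degree $d = 2j\,L \cdot R$. Choose $j$ maximal subject to $(1-a')d < c(g-1)$. For large $g$ we then have $j \geq 1$ and $d \geq (\sigma - \eta)g$. A component of $\Mor(B,F)$ through this map has dimension at least
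\[
a'd + (n-c)(1-g) > d + n(1-g),
\]
and it maps generically injectively to $\Mor(B,X)$. A component of $\Mor(B,X)$ containing its image has more than the expected dimension, so it contains no free map.
\end{proof}

\end{document}
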